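\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\pf}{{\noindent\it Proof.~}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vS}{\vc{S}}
\newcommand{\vT}{\vc{T}}
\newcommand{\D}{\vc{D}}
\newcommand{\hu}{\hat{\vc{u}}}
\newcommand{\hv}{\hat{\vc{v}}}
\newcommand{\hw}{\hat{\vc{w}}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}_\ep}
\newcommand{\tp}{\tilde\pi}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

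\title{Mixtures with general viscosities:\\ sequential stability without the Bresch--Desjardins relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study a heat-conducting, reacting mixture of $n$ compressible gases with distinct molar masses and Maxwell--Stefan diffusion. Zatorska proved sequential stability of its variational entropy solutions for viscosities tied by the Bresch--Desjardins relation. We remove this relation when the exponents of the cold pressure are large enough. The two viscosities may be unrelated functions of the density, the temperature and the composition, and they may vanish on vacuum or be unbounded. No gradient of the density is assumed or used. A counterexample shows that, in this generality, stability fails if the singular part of the cold pressure is omitted.

\section{Introduction}
The motion of a heat-conducting mixture of $n$ reacting gases is modelled by the Navier--Stokes--Fourier equations together with one mass balance for each species:
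\begin{equation}\label{sys}
\begin{aligned}
&\pt\vr+\Div(\vr\vu)=0,\\
&\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)-\Div\vS+\Grad\pi=\vc{0},\\
&\pt(\vr E)+\Div(\vr E\vu+\pi\vu+\vc{Q}-\vS\vu)=0,\\
&\pt\vr_k+\Div(\vr_k\vu+\vc{F}_k)=\vr\vt\omega_k,\qquad k=1,\dots,n.
\end{aligned}
\end{equation}
We consider it in $\Omega_T=(0,T)\times\Omega$, where $T<\infty$ and $\Omega=(\R/2\mathbb{Z})^3$. The unknowns are the species densities $\vr_k$, the velocity $\vu$ and the temperature $\vt$. We write $\vr=\sum_k\vr_k$ and $Y_k=\vr_k/\vr$. The viscous stress $\vS=2\mu\D(\vu)+\nu\Div\vu\,\vc{I}$, the pressure $\pi$, the specific total energy $E$, the heat flux $\vc{Q}$, the diffusion fluxes $\vc{F}_k$ and the production rates $\omega_k$ are specified in Section \ref{s:const}.

Solutions close to equilibrium were constructed by Giovangigli \cite{G}. For large data, Feireisl, Petzeltov\'a and Trivisa \cite{FPT} treated Fick diffusion with a pressure independent of the composition. If the molar masses differ, the pressure depends on the composition and its gradient enters the diffusion fluxes. In this case Zatorska \cite{Z} proved that a sequence of smooth solutions with converging data has a subsequence converging to a variational entropy solution. Her theorem requires $\mu$ and $\nu$ to be functions of $\vr$ satisfying the Bresch--Desjardins relation \cite{BD}
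\begin{equation}\label{BDrel}
\nu(\vr)=2\vr\mu'(\vr)-2\mu(\vr).
\end{equation}
This identity propagates a bound on $\Grad\mu(\vr)/\sqrt{\vr}$, from which the compactness of all the densities follows. The pressure in \cite{Z} contains a cold part, which behaves like $\vr^{\gamma^+}$ at infinity and like $-\vr^{-\gamma^-}$ near vacuum. Mucha, Pokorn\'y and Zatorska \cite{MPZ} then constructed weak solutions for $\mu=\vr$, $\nu=0$, with a radiative pressure and with $\gamma^+>3$, $\gamma^->(5\gamma^+-3)/(\gamma^+-3)$. The barotropic existence theory for degenerate viscosities \cite{VY,LX,BVY} also rests on \eqref{BDrel}.

A second line of work avoids \eqref{BDrel} by using the effective viscous flux of Lions \cite{L}. Isothermal mixtures were treated by Dreyer, Druet, Gajewski and Guhlke \cite{DDGG} for nondegenerate mobilities, and by Druet \cite{Dr} for Maxwell--Stefan diffusion with a condition on the diffusivities at low pressure. Recently Bul\'\i\v{c}ek, J\"ungel, Pokorn\'y and Zamponi \cite{BJPZ} proved sequential stability in the heat-conducting case, for adiabatic exponents $\gamma\ge9/5$ and without a singular pressure. Their viscosities depend on the temperature only, their mobility does not degenerate when a species disappears, and their free energy of mixing is modified, so that the Boyle law is lost for distinct molar masses. The effective flux argument needs a shear viscosity that does not oscillate with the density. This excludes the viscosities of \cite{Z}. It also excludes dependence on the composition, because for distinct molar masses $Y$ oscillates together with $\vr$.

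Here we show that the theorem of \cite{Z} holds with no relation between $\mu$ and $\nu$, provided $\gamma^\pm$ are large enough (Theorem \ref{main}). Both viscosities may depend on $(\vr,\vt,Y)$, and the initial density need not have any derivative. The Boyle law and the entropy of ideal mixing are kept. We also allow general Maxwell--Stefan matrices, the Soret and Dufour effects, distinct heat capacities, and a heat conductivity that does not grow with the density. The theorem applies to sequences of weak solutions and gives strong convergence of the velocity gradients. Theorem \ref{counter} shows that the singular part of the cold pressure cannot be removed from it.

The proof has two main steps. First, a change of variables of the kind used in \cite{DDGG,Dr,BJPZ} separates the total density from a reduced composition. The latter and the temperature are shown to be compact while the density may still oscillate. Second, we show that the defect of the potential energy vanishes. The idea of controlling this defect by an energy balance, in place of the effective flux, is due to Bresch and Burtea \cite{BB}, who treated the anisotropic Stokes system. With inertia and degenerate viscosities, the limit momentum equation cannot be tested by the velocity. We therefore coarse-grain the energy, in the spirit of \cite{DR}, measure it relative to the best local rigid motion, and renormalize before the scale is sent to zero (Lemma \ref{key}). The commutators, which need not be small in $L^1$, turn out to be equi-integrable on the sets where this relative energy is bounded.

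Section \ref{s:const} lists the hypotheses, and Section \ref{s:main} contains the notion of solution and the results. The uniform bounds are derived in Section \ref{s:est} and the limit is taken in Section \ref{s:lim}. The counterexample is given in Section \ref{s:ex}.

\section{Constitutive relations and main hypotheses}\label{s:const}
Let $\Sigma=\{Y\in[0,1]^n:\sum_kY_k=1\}$. The coefficients $\mu,\nu,B,\chi_k,\kappa,\omega_k$ below are continuous functions of $(\vr,\vt,Y)\in(0,\infty)^2\times\Sigma$, and $\underline c,\Ov c$ are positive constants.

\medskip\noindent{\bf Thermal equation of state.} For $A_\pm>0$ and $\gamma^\pm>1$ let
\[
P(\vr)=A_+\vr^{\gamma^+}+A_-\vr^{-\gamma^-},\qquad \Pi(\vr)=\vr P'(\vr)-P(\vr).
\]
The cold pressure is $\pi_c=\Pi+\pi_*$, where $\pi_*$ is any Lipschitz function on $(0,\infty)$. With molar masses $m_k>0$,
\[
\pi=\Pi(\vr)+\tp,\qquad \tp=\pi_*(\vr)+\pi_m,\qquad \pi_m=\sum_kp_k,\qquad p_k=\frac{\vt\vr_k}{m_k}.
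\]
With formation energies $e_k^{st}\in\R$ and heat capacities $c_{vk}>0$,
\[
E=\tfrac12|\vu|^2+\sum_kY_k(e_k^{st}+c_{vk}\vt)+e_c(\vr),\qquad \vr^2e_c'(\vr)=\pi_c(\vr).
\]
The enthalpies, entropies and Gibbs functions of the species are
\[
h_k=e_k^{st}+\Big(c_{vk}+\frac1{m_k}\Big)\vt,\qquad s_k=s_k^{st}+c_{vk}\log\vt-\frac1{m_k}\log\frac{\vr_k}{m_k},\qquad g_k=h_k-\vt s_k,
\]
where $s_k^{st}\in\R$, and $s=\sum_kY_ks_k$.

\medskip\noindent{\bf The stress tensor.} We write $\vS=\bA\D(\vu)$, where $\D(\vu)$ is the symmetric gradient and $\bA\vc{X}=2\mu\vc{X}+\nu(\operatorname{tr}\vc{X})\vc{I}$. For some $\beta\ge0$ we assume
\begin{equation}\label{visc}
\underline c\,\ell(\vr)\ \le\ \mu,\ 2\mu+3\nu\ \le\ \Ov c\,P(\vr)^{1/3},\qquad \ell(\vr)=\min\{\vr,1\}^\beta .
\end{equation}
For each compact $K\subset(0,\infty)$, $\mu$ and $\nu$ are assumed Lipschitz in $(\vr,Y)\in K\times\Sigma$, uniformly in $\vt$.

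\medskip\noindent{\bf The species diffusion fluxes.} They are
\begin{equation}\label{flux}
\vc{F}_k=-\sum_l\sqrt{Y_kY_l}\,B_{kl}\Big(\frac{\Grad\log p_l}{m_l}+\chi_l\Grad\log\vt\Big).
\end{equation}
The thermal diffusion ratios $\chi_l$ are bounded. The matrix $B$ is symmetric, it annihilates $\sqrt Y=(\sqrt{Y_1},\dots,\sqrt{Y_n})$, and
\begin{equation}\label{Bbd}
\underline c\min\{\vr,1\}|V|^2\le V\cdot BV\le\Ov c(1+\vr)(1+\vt)|V|^2\qquad\text{for }V\perp\sqrt Y.
\end{equation}

\noindent{\bf The heat flux.} For some $\alpha\ge2$,
\[
\vc{Q}=\sum_k(h_k+\vt\chi_k)\vc{F}_k-\kappa\Grad\vt,\qquad \underline c(1+\vt^\alpha)\le\kappa\le\Ov c(1+\vr)(1+\vt^\alpha).
\]

\noindent{\bf The species production rates.} The $\omega_k$ are bounded and $\sum_k\omega_k=0$. When all $Y_k$ are positive we require $\sigma_{ch}:=-\vr\sum_kg_k\omega_k\ge0$. At the remaining states $\sigma_{ch}$ is defined as the lower limit from the interior, so it is lower semicontinuous.

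\begin{Remark}\rm
For $\gamma^+\ge3$ these hypotheses contain the constitutive assumptions of \cite{Z}, with \eqref{BDrel} deleted. There $\beta=1$, $\chi_k=0$ and $B=C_0\frac{\vr\vt}{\pi_m}(I-\sqrt Y\otimes\sqrt Y)$, with $C_0$ comparable to $\vr(1+\vt)$. More generally, consider the Maxwell--Stefan relations $\pi_m^{-1}(\Grad p_k-Y_k\Grad\pi_m)=-\sum_lf_{kl}(Y_l\vc{F}_k-Y_k\vc{F}_l)$ with continuous $f_{kl}=f_{lk}>0$. Then $B$ is $\vr\vt/\pi_m$ times the inverse, on the hyperplane $V\perp\sqrt Y$, of the matrix of the form $\frac12\sum_{k,l}f_{kl}(\sqrt{Y_l}V_k-\sqrt{Y_k}V_l)^2$. By the Lagrange identity, \eqref{Bbd} holds if all $1/f_{kl}$ lie between positive multiples of $\min\{\vr,1\}$ and $(1+\vr)(1+\vt)$.
\end{Remark}

\noindent{\bf The reduced composition.} Since $\vr$ will have no gradient, \eqref{flux} has to be rewritten. For $(\vr_1,\dots,\vr_n)\in[0,\infty)^n\setminus\{0\}$ there are unique $\xi\in\R$ and $Z\in\Sigma$ with $\vr_k=Z_ke^{m_k\xi}$. Conversely, given $(\vr,Z)$, the equation $\sum_kZ_ke^{m_k\xi}=\vr$ determines a smooth function $\xi(\vr,Z)$. Thus
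\begin{equation}\label{Rk}
\vr_k=R_k(\vr,Z):=Z_ke^{m_k\xi(\vr,Z)},\qquad \partial_\vr R_k=\frac{m_kR_k}{\sum_lm_lR_l}\in[0,1].
\end{equation}
For equal molar masses $Z=Y$. Put $L_k=\frac2{m_k}(e^{m_k\xi}/\vr)^{1/2}$, so that $\sqrt{Y_k}=\frac{m_k}2L_k\sqrt{Z_k}$. As $B\sqrt Y=0$, the terms with $\Grad\xi$ drop out of \eqref{flux}, which becomes
\begin{equation}\label{flux2}
\vc{F}_k=-\sqrt{Y_k}\sum_lB_{kl}\vc{G}_l,\qquad \vc{G}_l=L_l\Grad\sqrt{Z_l}+\sqrt{Y_l}\Big(\chi_l+\frac1{m_l}\Big)\Grad\log\vt.
\end{equation}

\noindent{\bf The entropy equation.} By the Gibbs relation, smooth solutions with $\vr_k,\vt>0$ satisfy $\pt(\vr s)+\Div(\vr s\vu+\vc{J})=\sigma$, where
\[
\vc{J}=\sum_k(s_k+\chi_k)\vc{F}_k-\kappa\Grad\log\vt,\qquad
\sigma=\frac{\vS:\Grad\vu}{\vt}+\kappa|\Grad\log\vt|^2+\sum_{k,l}B_{kl}\vc{G}_k\cdot\vc{G}_l+\sigma_{ch}.
\]
The product $\sqrt{Y_k}s_k$ extends continuously by zero to $Y_k=0$, so $\vc{J}$ is defined there as well. With $\vT=\vS-\pi\vc{I}$, such solutions also satisfy, with equality, the mechanical energy balance
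\begin{equation}\label{mech}
\pt\big(\tfrac12\vr|\vu|^2+P(\vr)\big)+\Div\big((\tfrac12\vr|\vu|^2+P(\vr))\vu-\vT\vu\big)+\vS:\Grad\vu-\tp\Div\vu\le0.
\end{equation}

\noindent{\bf Initial data.} These are measurable functions $\vr_k^0\ge0$, $(\vr\vu)^0$ and $\vt^0>0$ such that $\vr^0>0$ a.e. and the corresponding energy $(\vr E)^0$ and entropy $(\vr s)^0$ belong to $L^1(\Omega)$.

\section{Weak formulation and main results}\label{s:main}
We abbreviate $L^p(0,T;L^{p_1}(\Omega))$ by $L^pL^{p_1}$, and similarly for Sobolev spaces. Set
\[
a=\frac1{\gamma^+},\quad b=\frac\beta{\gamma^-},\quad r=\frac53-a-b,\quad \frac1q=\frac{1+b}2,\quad \frac1{q^*}=\frac16+\frac b2,\quad M=\frac{\max_km_k}{\min_km_k}.
\]
An inequality $\pt f+\Div\vc{g}\le h$ with initial value $f^0$ means that
\[
-\iint_{\Omega_T}(f\pt\phi+\vc{g}\cdot\Grad\phi)\le\iint_{\Omega_T}h\phi+\int_\Omega f^0\phi(0)\qquad\text{for all }0\le\phi\in C_c^\infty([0,T)\times\Omega).
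\]
Reverse inequalities and equations are understood accordingly.

\begin{Definition}\label{def}
Functions $\vr_k\ge0$, $\vu$, $\vt$, with $\vr,\vt>0$ a.e., form a variational entropy solution if
\begin{gather*}
\vr|\vu|^2+P(\vr)+\vr\vt+\vr|\log\vt|\in L^\infty L^1,\qquad P(\vr)\in L^r(\Omega_T),\qquad \vu\in L^2W^{1,q},\\
\log\vt,\ \vt^{\alpha/2}\in L^2W^{1,2},\qquad \sqrt{Z_k}\in L^1W^{1,1},\qquad \vS:\Grad\vu,\ \sigma\in L^1(\Omega_T),
\end{gather*}
and the following hold, with the initial values given by the data:
\begin{enumerate}
\item the continuity, momentum and species equations in \eqref{sys}, with $\vc{F}_k$ given by \eqref{flux2};
\item the entropy inequality $\pt(\vr s)+\Div(\vr s\vu+\vc{J})\ge\sigma$;
\item the total energy balance $\int_\Omega\vr E(\tau)=\int_\Omega(\vr E)^0$ for a.e. $\tau\in(0,T)$;
\item the mechanical energy inequality \eqref{mech}.
\end{enumerate}
\end{Definition}
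Items 1--3 are the formulation of \cite{Z}, which follows \cite{FN}; item 4 is additional. Every smooth solution with $\vr_k,\vt>0$ satisfies the definition. The H\"older estimates of Section \ref{s:est} show that, under \eqref{exp} below, all the terms in it are integrable.

\begin{Theorem}\label{main}
Assume the hypotheses of Section \ref{s:const} and
\begin{equation}\label{exp}
\frac3{\gamma^+}+\frac{6\beta}{\gamma^-}<1,\qquad M<r\gamma^-.
\end{equation}
Let $(\vr_{k,N},\vu_N,\vt_N)$, $N=1,2,\dots$, be variational entropy solutions whose data converge to initial data $(\vr_k^0,(\vr\vu)^0,\vt^0)$ in the sense that
\begin{equation}\label{data}
\vr_{k,N}^0\to\vr_k^0,\quad(\vr\vu)_N^0\to(\vr\vu)^0,\quad(\vr s)_N^0\to(\vr s)^0,\quad(\vr E)_N^0\to(\vr E)^0\quad\text{in }L^1(\Omega).
\end{equation}
Then a subsequence converges strongly in $L^2(\Omega_T)$ to a variational entropy solution $(\vr_k,\vu,\vt)$ with the limit data. Moreover, $\Grad\vu_N\to\Grad\vu$ strongly in $L^p(\Omega_T)$ for $1\le p<q$.
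\end{Theorem}

For example, $\mu=\vr^\beta$, $\nu=\nu_0\vr^\beta$ is covered for all $\beta\ge0$, all $\nu_0>-2/3$ and all molar masses, once $\gamma^\pm$ are large. Relation \eqref{BDrel} would force $\nu_0=2(\beta-1)$. The first condition in \eqref{exp} gives $r\gamma^->\frac43\gamma^-+\beta$. Hence for $\beta=1$, as in \cite{Z}, the second condition is automatic when $M\le9$.

One would like to dispense with the singular pressure as well. This is impossible, even for constant viscosities and Fick diffusion with the coefficient of \cite{Z}.

\begin{Theorem}\label{counter}
Let $A_-=0$, $A_+\ge0$, $\gamma^+>3$ and $\pi_*=0$. Let $n=2$, $m_k=c_{vk}=1$, $e_k^{st}=s_k^{st}=\chi_k=\omega_k=0$, and
\[
\mu=\tfrac12,\qquad\nu=0,\qquad\kappa=1+\vt^2,\qquad B=\vr(1+\vt)\big(I-\sqrt Y\otimes\sqrt Y\big).
\]
For every $T>0$ there are strong solutions of \eqref{sys}, with $\vr_{k,N},\vt_N>0$ and with data satisfying \eqref{data}, which converge in measure to a limit that violates the species equations.
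\end{Theorem}

\begin{Remark}\rm
We do not know whether \eqref{exp} can be weakened to $\gamma^\pm>1$. That is the range of \cite{Z} under \eqref{BDrel} and a gradient bound on the initial density, and we do not recover its part outside \eqref{exp}. The first condition in \eqref{exp} makes the flux in \eqref{mech} integrable. The second is used only in Lemma \ref{l:Z}. As in \cite{Z,BJPZ}, the construction of approximate solutions is not addressed.
\end{Remark}

\section{A priori estimates}\label{s:est}
In this section we drop the index $N$. All bounds, and all constants $c$, are independent of it. The first condition in \eqref{exp} reads $a/2+b<1/6$. We shall often use that $P$ is bounded away from zero and that
\begin{equation}\label{Pbd}
\vr\le cP^a,\qquad\vr^{-1}\le cP,\qquad\ell^{-1}\le cP^b,\qquad|\Pi|\le cP.
\end{equation}

\subsection{The energy-entropy estimates}
Since $|\vr e_c-P|\le c(1+\vr^2)$ and $\gamma^+>3$, we have
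\begin{equation}\label{coer}
\vr|\vu|^2+P(\vr)+\vr\vt\le c(1+|\vr E|),\qquad \vr E\ge-c.
\end{equation}
Also $\log\vt\le2\vt-|\log\vt|$, so $\vr s\le c(1+\vr+\vr\vt)-c^{-1}\vr|\log\vt|$. The total energy balance and the entropy inequality integrated over $\Omega$ therefore give
\begin{equation}\label{en}
\big\|\vr|\vu|^2+P(\vr)+\vr\vt+\vr|\log\vt|\big\|_{L^\infty L^1}+\|\sigma\|_{L^1(\Omega_T)}\le c.
\end{equation}
They also bound the total mass of the nonnegative measure $\pt(\vr s)+\Div(\vr s\vu+\vc{J})$.

\subsection{Estimates of the temperature}
\begin{Lemma}\label{l:coef}
The functions $\log\vt$ and $\vt^{\alpha/2}$ are bounded in $L^2W^{1,2}$. For some $p>2$, the following are bounded in $L^p(\Omega_T)$:
\[
\vt,\qquad\tp/\sqrt\ell,\qquad\vr s,\qquad\sqrt\kappa,\qquad|B|^{1/2}\sqrt{Y_k}(1+|s_k|),\qquad\vr\vt\omega_k .
\]
\end{Lemma}
\pf Let $\Theta=1+\vt^{\alpha/2}+|\log\vt|$. The gradient of each summand is at most $c\sqrt\sigma$. By \eqref{en}, the bound of $\vr^{-1}$ in $L^\infty L^1$ and the Cauchy--Schwarz inequality, $\Theta^{1/\alpha}$ is bounded in $L^\infty L^1$. So at a.e. time $\Theta\le c$ on half of $\Omega$, and the Poincar\'e inequality bounds $\Theta$ in $L^2W^{1,2}\subset L^2L^6$. By interpolation, for each $p_1<6$ there is $p_2>2$ such that $\Theta$ is bounded in $L^{p_2}L^{p_1}$. Hence, for $d<1/3$, $P^d\Theta$ is bounded in some $L^p(\Omega_T)$ with $p>2$. If $\max\{a,b/2\}<d<1/3$, each listed quantity is at most $cP^d\Theta$ in absolute value. For the fifth one we use $\sqrt{Y_k}|s_k|\le c(1+|\log\vt|+|\log\vr|)$. $\Box$

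\subsection{Estimates of the velocity}
By \eqref{visc} and \eqref{Pbd},
\begin{equation}\label{SD}
\ell|\D(\vu)|^2\le c\,\vS:\Grad\vu,\qquad|\D(\vu)|\le cP^{b/2}(\vS:\Grad\vu)^{1/2},\qquad|\vS|\le cP^{1/6}(\vS:\Grad\vu)^{1/2}.
\end{equation}
Integration of \eqref{mech} gives $\|\vS:\Grad\vu\|_{L^1}\le c+c\|\tp/\sqrt\ell\|_{L^2}\|\vS:\Grad\vu\|_{L^1}^{1/2}$, so the dissipation is bounded. The Korn and Sobolev inequalities, together with $2|\vu|\le\vr|\vu|^2+\vr^{-1}$, yield
\begin{equation}\label{vel}
\|\vS:\Grad\vu\|_{L^1(\Omega_T)}+\|\vu\|_{L^\infty L^1}+\|\vu\|_{L^2W^{1,q}}+\|\vu\|_{L^2L^{q^*}}+\|\vS\|_{L^2L^{3/2}}\le c.
\end{equation}
By Lemma \ref{l:coef}, $\tp\Div\vu$ is bounded in $L^p(\Omega_T)$ for some $p>1$. Since $a+2/q^*=2-r$, the function $\vr|\vu|^2$ is bounded in $L^1L^{1/(2-r)}$. Using also \eqref{en} and interpolation, we obtain
\begin{equation}\label{kin}
\|\vr|\vu|^2\|_{L^r(\Omega_T)}+\|\vr\vu\|_{L^\infty L^{2/(1+a)}}\le c.
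\end{equation}
Finally $a+1/q<1$, so the theory of DiPerna and Lions \cite{DL} gives
\begin{equation}\label{ren}
\pt f(\vr)+\Div(f(\vr)\vu)+(\vr f'(\vr)-f(\vr))\Div\vu=0\quad\text{in }\mathcal D'(\Omega_T)
\end{equation}
for $f\in C_c^1(0,\infty)$. As $\vr>0$ a.e., dominated convergence extends this to all $f\in C^1(0,\infty)$ with $f$ and $\vr f'$ bounded.

\subsection{Estimates of the pressure}
\begin{Lemma}\label{l:P}
$P(\vr)$ is bounded in $L^r(\Omega_T)$.
\end{Lemma}
\pf We use the test function of Lions \cite{L}. Let $\mathcal N=\|P(\vr)\|_{L^r(\Omega_T)}$, which is finite and bounded away from zero. Put $f_0=\Pi P^{r-2}$ and $f=j\tanh(f_0/j)$ for $j\ge1$. Outside a compact subset of $(0,\infty)$ we have $|\Pi|\ge P/c$. Hence $f$ is admissible in \eqref{ren}, and
\[
\Pi f\ge0,\qquad\Pi f_0\ge c^{-1}P^r-c,\qquad|f|+|\vr f'|\le cP^{r-1}\quad\text{uniformly in }j.
\]
In particular $f=f(\vr)$ is bounded in $L^\infty L^{1/(r-1)}$, and $\|f\|_{L^{r'}(\Omega_T)}\le c\mathcal N^{r-1}$.

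Let $\Delta^{-1}$ act on the mean-free part of a function, and let $\Phi=\Delta^{-1}\Div(\vr\vu)$. Take $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\int|\psi'|\le2$. The field $\psi\Grad\Delta^{-1}f$ has gradient in $L^p(\Omega_T)$ for all $p<\infty$, and time derivative in $L^2L^{q^*}$. By mollification it is admissible in the momentum equation, and
\begin{multline*}
\iint\psi\,\Pi f=\iint\psi\Big(\frac{\pi}{|\Omega|}\int_\Omega f-\tp f\Big)+\iint\psi(\vS-\vr\vu\otimes\vu):\Grad^2\Delta^{-1}f\\
+\iint\psi\vr\vu\cdot\Grad\Delta^{-1}\Div(f\vu)+\iint\psi'\Phi f-\iint\psi\Phi(\vr f'-f)\Div\vu=\sum_{i=1}^5I_i.
\end{multline*}
By \eqref{en} and Lemma \ref{l:coef}, $|I_1|\le c\mathcal N^{r-1}$. Since $r\le5/3$, \eqref{SD} gives $\|\vS\|_{L^r}\le c\mathcal N^{1/6}$, so $|I_2|\le c\mathcal N^{r-5/6}$. Next, $|I_3|\le c$ because $a+2/q^*+(r-1)=1$. By \eqref{kin}, $\Phi$ is bounded in $L^\infty L^3$, and $r-1<2/3$, so $|I_4|\le c$.

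For $I_5$ let $\theta=(a+1/3)/r\in(0,1)$. The factorization $|\vr\vu|=(\vr|\vu|^2)^{(1-\theta)/2}\vr^{(1+\theta)/2}|\vu|^\theta$ bounds $\vr\vu$ in $L^{2/\theta}L^p$, where
\[
\frac1p=\frac{1-\theta}2+\frac{a(1+\theta)}2+\frac\theta{q^*}=\frac13+\frac\theta2.
\]
Thus $\Phi$ is bounded in $L^{2/\theta}(\Omega_T)$. As $\frac\theta2+\frac{r-1+b/2}r+\frac12=1$, \eqref{SD} gives $|I_5|\le c\mathcal N^{r-1+b/2}\le c\mathcal N^{r-5/6}$. Letting $\psi\to1$ and $j\to\infty$, we find $\mathcal N^r\le c\mathcal N^{r-5/6}$. $\Box$

\medskip
Interpolating between $L^\infty L^1$ and $L^r(\Omega_T)$, and using \eqref{vel} and Lemma \ref{l:coef}, we get
\begin{equation}\label{fluxbd}
\big\|\vr|\vu|^2+P(\vr)+|\vT|\big\|_{L^2L^{p_0}}\le c,\qquad\frac1{p_0}=\frac{3-r}2,\qquad\frac1{p_0}+\frac1{q^*}=\frac56+\frac a2+b<1.
\end{equation}

\subsection{Estimates of the composition}
\begin{Lemma}\label{l:Z}
$\Grad\sqrt{Z_k}$ is bounded in $L^p(\Omega_T)$ for some $p>1$.
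\end{Lemma}
\pf Decompose $L_k\Grad\sqrt{Z_k}=\vc{V}_k+\sqrt{Y_k}\,\vc{c}$ with $\sum_k\sqrt{Y_k}\vc{V}_k=\vc{0}$. By \eqref{Bbd}, \eqref{flux2} and $|\Grad\log\vt|^2\le c\sigma$, we have $\min\{\vr,1\}|\vc{V}|^2\le c\sigma$. Now
\[
\Grad\sqrt{Z_k}=L_k^{-1}\vc{V}_k+\tfrac12m_k\sqrt{Z_k}\,\vc{c}.
\]
Multiply by $\sqrt{Z_k}$ and sum over $k$. The left-hand side disappears, so $|\vc{c}|\le c|\vc{V}|\max_kL_k^{-1}$.

If $\vr\ge1$, then $\xi\ge0$ and $L_k^{-2}\le c\vr$. If $\vr\le1$, then $\xi\le0$ and $\vr\le\exp(\xi\min_lm_l)$, so $L_k^{-2}\le c\vr^{1-M}$. In both cases
\[
|\Grad\sqrt{Z_k}|^2\le c(\vr+\vr^{-M})\sigma.
\]
By Lemma \ref{l:P} and $M<r\gamma^-$, the factor $\vr+\vr^{-M}$ is bounded in $L^{p_1}(\Omega_T)$ for some $p_1>1$. The claim follows with $p=2p_1/(p_1+1)$. $\Box$

\section{Passage to the limit}\label{s:lim}
We pass to subsequences without relabelling, and denote by $\vr_k,\vr,\vu$ the weak limits of $\vr_{k,N},\vr_N,\vu_N$. The functions $P(\vr_N)$, $\log\vt_N$ and $\D(\vu_N)$ are bounded in $L^1$. Hence $(\vr_N,\vt_N,Z_N,\D(\vu_N))$ generates a Young measure $\mathcal V_{t,x}$, a family of probability measures on $(0,\infty)^2\times\Sigma\times\R^{3\times3}_{\rm sym}$. A bar denotes the mean with respect to $\mathcal V_{t,x}$. We use three standard facts \cite{Pe}. An equi-integrable continuous function of the sequence converges weakly to its mean. For a nonnegative continuous function, the integral of the mean is at most the lower limit of the integrals. A component converges in measure if its marginal is a Dirac mass.

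\subsection{Strong convergence of the velocity}
By the continuity and momentum equations, $\vr_N$ and $\vr_N\vu_N$ converge in $C([0,T];L^{2/(1+a)}_{\rm weak}(\Omega))$. The space $L^{2/(1+a)}$ is compactly embedded in the dual of $W^{1,q}$. Therefore $\vr_N\vu_N\rightharpoonup\vr\vu$, and then $\vr_N\vu_N\otimes\vu_N\rightharpoonup\vr\vu\otimes\vu$. Expanding the square gives $\iint\vr_N|\vu_N-\vu|^2\to0$. Since $\vr_N^{-1}$ is bounded in $L^1$, we obtain $\vu_N\to\vu$ in $L^1(\Omega_T)$, and by \eqref{vel}
\begin{equation}\label{ustrong}
\vu_N\to\vu\quad\text{strongly in }L^2L^p\text{ for all }p<q^*.
\end{equation}
By \eqref{fluxbd} and \eqref{ustrong} we can pass to the limit in the flux of \eqref{mech}. Put $W=\Ov{\vS:\D(\vu)}-\Ov{\tp\Div\vu}\in L^1(\Omega_T)$. Then
\begin{equation}\label{avg}
\begin{gathered}
\pt\vr+\Div(\vr\vu)=0,\qquad\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)=\Div\Ov\vT,\\
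\pt\big(\tfrac12\vr|\vu|^2+\Ov P\big)+\Div\big((\tfrac12\vr|\vu|^2+\Ov P)\vu-\Ov\vT\vu\big)+W\le0.
\end{gathered}
\end{equation}
The initial values are $\vr^0$, $(\vr\vu)^0$ and $|(\vr\vu)^0|^2/(2\vr^0)+P(\vr^0)$. Indeed, by \eqref{data} and \eqref{coer} the initial mechanical energies converge in measure and are equi-integrable. By the Jensen inequality,
\[
\delta:=\Ov P-P(\vr)\ge0,\qquad\text{and so}\qquad \vr\le c\Ov P^{\,a},\quad\vr^{-1}\le c\Ov P.
\]

\subsection{Strong convergence of the temperature and the reduced composition}
\begin{Lemma}\label{l:tZ}
$(\vt_N,Z_N)$ converges in measure to a limit $(\vt,Z)$ with $\vt>0$ a.e.
\end{Lemma}
\pf Let $f_N$ be $\vr_{k,N}$, or $\vr_Ns_N$, or $f(\vr_N)$ with $f\in C_c^1(0,\infty)$. In each case $f_N$ is bounded in $L^2$, and $\pt f_N$ is the sum of a bounded measure and the divergence of a field bounded in $L^1$. Let $\phi_N=\phi(\vt_N,Z_N)$ with $\phi\in C^1_c((0,\infty)\times\Sigma)$. This sequence is bounded in $L^\infty\cap L^1W^{1,1}$ by Lemmas \ref{l:coef} and \ref{l:Z}. As in \cite[Lemma 5.1]{L},
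\begin{equation}\label{prod}
\Ov{f\phi}=\Ov f\ \Ov\phi\quad\text{a.e.}
\end{equation}
Indeed, mollification in $x$ changes $\phi_N$, multiplied by a test function, by a uniformly small amount in $L^2$. The mollifier can be moved onto $f_N$, and the mollified $f_N$ are bounded in $BV(\Omega_T)$, hence compact in $L^1$.

Fix a point $(t,x)$ at which \eqref{prod} holds for countable dense families of $f$ and $\phi$. Let $\mathcal V'$ be the marginal of $\mathcal V_{t,x}$ in the density, and $\mathcal V''$ its marginal in the temperature and the reduced composition. The choice $f(\vr_N)$ shows that the joint marginal is $\mathcal V'\otimes\mathcal V''$. The other two choices then show that, for $\mathcal V''$-a.e. $(\theta,z)$,
\begin{equation}\label{mom}
\int R_k(\lambda,z)\,d\mathcal V'(\lambda)=\vr_k\quad(k=1,\dots,n),\qquad\int\lambda s(\lambda,\theta,z)\,d\mathcal V'(\lambda)=\Ov{\vr s}.
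\end{equation}
Let $(\theta,z)$ and $(\theta',z')$ satisfy \eqref{mom}, and write $R_k=R_k(\lambda,z)$, $R_k'=R_k(\lambda,z')$. Both $z_k$ and $z_k'$ vanish exactly when $\vr_k=0$; we sum only over the other indices. By \eqref{Rk}, $\frac1{m_k}\log\frac{R_k}{R_k'}-\frac1{m_k}\log\frac{z_k}{z_k'}$ does not depend on $k$, and $\sum_k(R_k-R_k')=0$. Hence
\[
\int\sum_k\frac{R_k-R_k'}{m_k}\log\frac{R_k}{R_k'}\,d\mathcal V'=\sum_k\frac1{m_k}\log\frac{z_k}{z_k'}\int(R_k-R_k')\,d\mathcal V'=0.
\]
Every summand on the left is nonnegative. So $R=R'$ for some $\lambda$, which gives $z=z'$. The last equation in \eqref{mom} now yields $(\sum_kc_{vk}\vr_k)\log(\theta/\theta')=0$, so $\theta=\theta'$. Thus $\mathcal V''$ is a Dirac mass. $\Box$

\subsection{A transport inequality for the potential energy}
Let $H=(1+\vt^2+\Ov{\vS:\D(\vu)}+\Ov P^{\,r})^{1/2}\in L^2(\Omega_T)$. Averaging \eqref{SD} and using the Cauchy--Schwarz and Jensen inequalities, we get $|\D(\vu)|\le c\Ov P^{\,b/2}H$ and $|\Ov\vS|\le c\Ov P^{\,1/6}H$. Also $|\Ov{\tp}|\le c\Ov P^{\,a}H$ and $\Ov P\le\Ov P^{\,1-r/2}H$. The numbers $1/6$, $a$ and $1-r/2$ do not exceed $1/3-b/2=1/2-1/q^*$. Therefore
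\begin{equation}\label{H}
|\D(\vu)|\le c\,\Ov P^{\,b/2}H,\qquad\Ov P+|\Ov\vT|\le c\,\Ov P^{\,1/2-1/q^*}H.
\end{equation}
The next lemma removes the kinetic energy from \eqref{avg}.

\begin{Lemma}\label{key}
Let $\Psi\in C^1(\R\times(0,\infty))$ be nonincreasing in its first variable, and let it vanish when that variable exceeds some $\Lambda>0$. Denote its partial derivatives by $\Psi_1,\Psi_2$. Then for a.e. $\tau\in(0,T)$
\begin{equation}\label{keyineq}
\int_\Omega\Psi(\tau)\ge\int_\Omega\Psi(P(\vr^0),\vr^0)+\int_0^\tau\!\!\int_\Omega\Big[\Psi_1\big(\Ov\vT:\D(\vu)-W-\Ov P\Div\vu\big)+(\Psi-\vr\Psi_2)\Div\vu\Big],
\end{equation}
where $\Psi,\Psi_1,\Psi_2$ are evaluated at $(\Ov P,\vr)$ unless indicated otherwise.
\end{Lemma}
\pf {\it Step 1. The energy relative to the best rigid motion.} Extend all functions periodically to $\R^3$. Let $\eta(z)=c_0\exp(-\sqrt{1+|z|^2})$ with $\int\eta=1$, and let $\vn=-\Grad\eta/\eta$. The vector $\vn$ is parallel to $z$, and $|\vn|\le1$. For $0<\ep<1$ put
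\[
\av f(t,x)=\int_{\R^3}f(t,x+\ep z)\eta(z)\,dz,\qquad\|f\|_p=\av{|f|^p}^{1/p}.
\]
The same notation is used for expressions that also contain functions of $z$. Integration by parts gives $\Grad\av f=\ep^{-1}\av{f\vn}$ and $\av{z\otimes\vn}=\vc{I}$.

Call $\vw(x)=\vc{c}+\vc{O}x$ rigid if the matrix $\vc{O}$ is skew. For a fixed rigid $\vw$ let $\mathsf e_\vw=\frac12\vr|\vu-\vw|^2+\Ov P$. In \eqref{avg}, multiply the first equation by $\frac12|\vw|^2$ and the second by $-\vw$, and add both to the inequality. Since $\Ov\vT$ is symmetric,
\begin{equation}\label{ew}
\pt\mathsf e_\vw+\Div\big(\mathsf e_\vw\vu-\Ov\vT(\vu-\vw)\big)+W\le-\vr(\vu-\vw)\cdot\vc{O}\vw.
\end{equation}
Define
\[
\cE(t,x)=\min_{\vw\ \rm rigid}\av{\mathsf e_\vw}(t,x),\qquad\text{so that}\qquad\cE\ge\av{\Ov P}\ge P(\av\vr).
\]
In coordinates $\mathsf w\in\R^6$ on the rigid fields, $\av{\mathsf e_\vw}=\av{\mathsf e_{\vc0}}-\mathsf j\cdot\mathsf w+\frac12\mathsf w\cdot\mathsf M\mathsf w$, where $\mathsf j$ and $\mathsf M$ are moments of $\vr\vu$ and $\vr$. All three coefficients are $C^1$ in $x$. By \eqref{avg}, $\mathsf j$ and $\mathsf M$ are absolutely continuous in $t$, while $\av{\mathsf e_{\vc0}}$ is the sum of an absolutely continuous and a nonincreasing function of $t$. For fixed $\ep$ and $x$, the matrix $\mathsf M$ is positive definite uniformly in $t$, because $\|\vw\|_1^2\le\av{\vr^{-1}}\av{\vr|\vw|^2}$ and $\vr^{-1}\in L^\infty L^1$. Hence $\cE=\av{\mathsf e_{\vc0}}-\frac12\mathsf j\cdot\mathsf M^{-1}\mathsf j$, and its first derivatives are those of $\av{\mathsf e_\vw}$ with $\vw$ frozen at the minimizer.

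From now on $\vw$ is the minimizer at $(t,x)$. Set
\[
\hu(z)=\frac{\vu(x+\ep z)-\vu(x)}\ep,\qquad\hw(z)=\frac{\vw(x+\ep z)-\vu(x)}\ep=\hw(0)+\vc{O}z,\qquad\hv=\hu-\hw.
\]
Then $\hw$ is the orthogonal projection of $\hu$ onto the rigid fields for the weight $\vr(x+\ep z)\eta(z)$. In particular $\av{\vr\hv}=\vc0$. Also $\mathsf e_\vw=\frac12\ep^2\vr|\hv|^2+\Ov P$. Averaging \eqref{ew} and the continuity equation gives
\begin{align*}
(\pt+\vu\cdot\Grad)\cE&\le\mathcal R_\ep:=-\av{\mathsf e_\vw\hu\cdot\vn}+\av{\Ov\vT\hv\cdot\vn}-\av W-\ep^2\av{\vr\hv\cdot\vc{O}^2z},\\
(\pt+\vu\cdot\Grad)\av\vr&=\mathcal K_\ep:=-\av{\vr\hu\cdot\vn}.
\end{align*}
Apply the chain rule in $t$ for each $x$. Since $\Psi_1\le0$, the nonincreasing part of $\cE$, including its jumps, gives a nonnegative contribution. After integration over $\Omega$,
\begin{equation}\label{epineq}
\int_\Omega\Psi(\tau)\ge\int_\Omega\Psi(\cE^0,\av{\vr^0})+\int_0^\tau\!\!\int_\Omega\big(\Psi_1\mathcal R_\ep+\Psi_2\mathcal K_\ep+\Psi\Div\vu\big)
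\end{equation}
for a.e. $\tau$. Here the arguments of $\Psi,\Psi_1,\Psi_2$ are $(\cE,\av\vr)$, and $\cE^0$ is formed from the initial values in \eqref{avg}. These three functions vanish where $\cE>\Lambda$. They are bounded uniformly in $\ep$, because $P(\av\vr)\le\cE\le\Lambda$ confines their arguments to a compact set.

\medskip\noindent{\it Step 2. A Korn inequality on $\{\cE\le\Lambda\}$.} Constants may now depend on $\Lambda$, but not on $\ep,t,x$. Let
\[
H_\ep^2(t,x)=\int_{\R^3}H^2(t,x+\ep z)e^{-|z|/6}\,dz.
\]
These functions are averages of translates of one integrable function, so they are equi-integrable on $\Omega_T$. Note that $1\le\|H\|_2\le cH_\ep$. We claim that
\begin{equation}\label{korn}
\|\hv\|_{q^*}\le cH_\ep\quad\text{wherever }\cE\le\Lambda.
\end{equation}
At such a point $\av{\Ov P}+\|\vr\|_{\gamma^+}+\av{\vr^{-1}}\le c$. On the ball $\mathcal B_j=\{|z|<j\}$, $j\ge1$, we have $\int_{\mathcal B_j}\Ov P\,dz\le ce^j$. Thus, by \eqref{H},
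\[
d_j:=\|\D_z(\hu)\|_{L^q(\mathcal B_j)}\le ce^{bj/2}\|H\|_{L^2(\mathcal B_j)}.
\]
The scale-invariant Korn--Sobolev inequality provides rigid fields $\vw_j$ with $\|\hu-\vw_j\|_{L^{q^*}(\mathcal B_j)}\le cd_j$. The affine field $\vw_j-\vw_1$ has norm at most $cd_j$ in $L^{q^*}(\mathcal B_1)$, hence at most $cj^2d_j$ in $L^{q^*}(\mathcal B_j)$. Since $\eta\le ce^{-j}$ outside $\mathcal B_{j-1}$ and $1/q^*-b/2=1/6$,
\[
\|\hu-\vw_1\|_{q^*}\le c\sum_jj^2e^{-j/6}\|H\|_{L^2(\mathcal B_j)}\le c\Big(\sum_je^{-j/6}\|H\|_{L^2(\mathcal B_j)}^2\Big)^{1/2}\le cH_\ep.
\]
The field $\hw-\vw_1$ is the projection of $\hu-\vw_1$, and all norms on the rigid fields are equivalent. So
\[
\|\hw-\vw_1\|_{q^*}\le c\|\hw-\vw_1\|_1\le c\av{\vr^{-1}}^{1/2}\av{\vr|\hu-\vw_1|^2}^{1/2}\le cH_\ep,
\]
and \eqref{korn} follows.

\medskip\noindent{\it Step 3. Equi-integrability.} Let $U_\ep=\|\hu\|_1$. These functions are bounded in $L^2L^q$, by the usual estimate of difference quotients. Moreover $\ep U_\ep\to0$ in $L^2L^{q'}$, by continuity of translations and $q'\le q^*$. Hence $\ep U_\ep^2\to0$ in $L^1(\Omega_T)$.

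Consider a point with $\cE\le\Lambda$. There $|\hw(0)|+|\vc{O}|\le c\|\hw\|_1\le c(H_\ep+U_\ep)$ and $\ep^2\av{\vr|\hv|^2}\le2\Lambda$. Since $\vc{O}z\cdot\vn=0$, we have $|\hu\cdot\vn|\le|\hv|+|\hw(0)|$. By \eqref{H}, \eqref{korn} and the H\"older inequality,
\begin{align*}
\av{(\Ov P+|\Ov\vT|)|\hv|}&\le c\av{\Ov P}^{1/2-1/q^*}\|H\|_2\|\hv\|_{q^*}\le cH_\ep^2,\\
\ep^2\av{\vr|\hv|^3}&\le\ep\sqrt{2\Lambda}\,\|\vr\|_{\gamma^+}^{1/2}\|\hv\|_{q^*}^2\le cH_\ep^2,\\
\ep^2|\av{\vr\hv\cdot\vc{O}^2z}|&\le\ep\sqrt{2\Lambda}\,|\vc{O}|^2\av{\vr|z|^2}^{1/2}\le c\ep(H_\ep^2+U_\ep^2).
\end{align*}
In the second line we used $\frac12+\frac a2+\frac2{q^*}\le1$. Consequently
\[
|\mathcal R_\ep|+|\mathcal K_\ep|\le c\big(H_\ep^2+U_\ep+\ep U_\ep^2\big)+\av{|W|}\qquad\text{on }\{\cE\le\Lambda\}.
\]
The last integrand in \eqref{epineq} is therefore equi-integrable along any sequence $\ep\to0$.

\medskip\noindent{\it Step 4. The limit $\ep\to0$.} For a.e. $t$ we have $\vr\in L^{\gamma^+}(\Omega)$, $W\in L^1(\Omega)$, $\vu\in W^{1,q}(\Omega)$ and, by \eqref{H}, $\Ov P,\Ov\vT\in L^{(q^*)'}(\Omega)$. Fix such a $t$. The limits below are in measure with respect to $x$. By continuity of translations, $\|f-f(x)\|_p\to0$ for $f\in L^p(\Omega)$. By the Sobolev inequality,
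\[
\|\hu-\Grad\vu(x)z\|_{q^*}\le c\sum_je^{-j/q^*}\|\hu-\Grad\vu(x)z\|_{W^{1,q}(\mathcal B_j)}\to0.
\]
Indeed, as a function of $x$, the $j$-th norm tends to zero in $L^q(\Omega)$ and is bounded there by $cj^4\|\Grad\vu\|_{L^q(\Omega)}$.

Since $\vr(x)>0$, the finite-dimensional projection $\hw$ converges to the projection of $\Grad\vu(x)z$ for the weight $\eta$. As $\eta$ is radial, this is the field $(\Grad\vu-\D(\vu))(x)z$. Thus $\vc{O}$ converges and $\|\hv-\D(\vu)(x)z\|_{q^*}\to0$. The terms carrying the factor $\ep^2$ tend to zero, because $a+3/q^*\le1$. Using $\av{z\otimes\vn}=\vc{I}$ we obtain
\[
(\cE,\av\vr)\to(\Ov P,\vr),\qquad\mathcal R_\ep\to\Ov\vT:\D(\vu)-W-\Ov P\Div\vu,\qquad\mathcal K_\ep\to-\vr\Div\vu.
\]
Comparison with the constant field $(\vr\vu)^0(x)/\vr^0(x)$ shows that $\cE^0\to P(\vr^0)$. The Vitali theorem now turns \eqref{epineq} into \eqref{keyineq}. $\Box$

\subsection{Strong convergence of the density and the velocity gradient}
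\begin{Lemma}\label{l:rho}
$\vr_N\to\vr$ and $\D(\vu_N)\to\D(\vu)$ in measure.
\end{Lemma}
\pf By Lemma \ref{l:tZ}, $\mathcal V_{t,x}$ may be regarded as a measure in the density $\lambda$ and the strain $\vc{X}$ only, with mean $(\vr,\D(\vu))$. Let $\bA(\lambda)$ and $\tp(\lambda)$ be the values of $\bA$ and $\tp$ at the temperature $\vt(t,x)$ and the species densities $R_k(\lambda,Z(t,x))$. Put
\[
\vc{X}'=\vc{X}-\D(\vu),\qquad\mathcal D=\Ov{\bA(\lambda)\vc{X}':\vc{X}'},\qquad\vc{N}=(\bA(\lambda)-\bA(\vr))\D(\vu)-(\tp(\lambda)-\tp(\vr))\vc{I}.
\]
Since $\Ov{\vc{X}'}=0$, the definitions of $\Ov\vT$ and $W$ and the Young inequality give
\begin{equation}\label{alg}
\Ov\vT:\D(\vu)-W+\Ov\Pi\Div\vu=-\mathcal D-\Ov{\vc{N}:\vc{X}'}\le-\tfrac12\mathcal D+c\,\Ov{|\vc{N}|^2/\ell(\lambda)}.
\end{equation}

Let $K\subset(0,\infty)$ be compact and $\vr\in K$. Write $P(\lambda|\vr)=P(\lambda)-P(\vr)-P'(\vr)(\lambda-\vr)$; its mean is $\delta$. For all $\lambda>0$,
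\[
\frac{|\bA(\lambda)-\bA(\vr)|^2+|\lambda-\vr|^2}{\ell(\lambda)}\le c_KP(\lambda|\vr).
\]
For $\lambda$ in a compact set, this follows from $P''>0$, \eqref{Rk} and the Lipschitz assumption on $\mu,\nu$. For $\lambda$ near $0$ or $\infty$, the left-hand side is at most $c_KP(\lambda)^{2/3+b}$, while $P(\lambda|\vr)\ge P(\lambda)/2$. By \eqref{Rk} we also have $|\tp(\lambda)-\tp(\vr)|\le c(1+\vt)|\lambda-\vr|$. Finally $|\Ov\Pi-\Pi(\vr)|\le c\delta$, because $\Pi$ is a linear combination of the two convex summands of $P$. So \eqref{alg} gives, on $\{\vr\in K\}$,
\begin{equation}\label{gron}
\Ov\vT:\D(\vu)-W+\big(\vr P'(\vr)-\Ov P\big)\Div\vu\le-\tfrac12\mathcal D+\Gamma\delta,\qquad\Gamma=c_K\big(1+\vt^2+|\D(\vu)|^2\big).
\end{equation}
By \eqref{H}, $\Gamma$ is integrable on $\{\vr\in K,\ \delta\le1\}$.

Let $\zeta\in C^1(0,\infty)$ be supported in $K$, with $0\le\zeta\le1$. Let $\varphi\in C^1(\R)$ be nonincreasing, with $\varphi(0)=1$ and $\varphi=0$ on $[1,\infty)$. Lemma \ref{key} with $\Psi(y,\lambda)=\lambda\zeta(\lambda)\varphi(y-P(\lambda))$, together with \eqref{gron}, yields
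\begin{multline}\label{fin}
\int_\Omega\vr\zeta(\vr)\varphi(\delta)(\tau)\ge\int_\Omega\vr^0\zeta(\vr^0)+\int_0^\tau\!\!\int_\Omega\vr\zeta(\vr)|\varphi'(\delta)|\big(\tfrac12\mathcal D-\Gamma\delta\big)\\
-\sup_\lambda|\lambda\zeta'(\lambda)|\ \|\vr\Div\vu\|_{L^1(\Omega_T)}.
\end{multline}
Use logarithmic cut-offs $\varphi=\varphi_j$, with $\varphi_j=0$ on $[1/j,\infty)$ and $|y\varphi_j'(y)|\le1/j$. As $j\to\infty$, the term with $\Gamma\delta$ tends to zero and $\varphi_j(\delta)\to1_{\{\delta=0\}}$. Then let $\zeta\to1$ pointwise with $\sup|\lambda\zeta'(\lambda)|\to0$. For a.e. $\tau$ we obtain
\[
\int_{\{\delta(\tau)=0\}}\vr(\tau)\ge\int_\Omega\vr^0=\int_\Omega\vr(\tau).
\]
Since $\vr>0$ a.e., $\delta=0$ a.e. By strict convexity of $P$, the marginal in $\lambda$ is a Dirac mass.

Now take $\varphi(y)=(1-y)_+^2$ in \eqref{fin} and let $\zeta\to1$ as before. This gives $\int_0^\tau\!\int_\Omega\vr\mathcal D\le0$. So the marginal in $\vc{X}$ is a Dirac mass too. $\Box$

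\subsection{Limit in the balance laws and in the entropy inequality}
We finish the proof of Theorem \ref{main}. By \eqref{Rk}, \eqref{ustrong} and Lemmas \ref{l:tZ} and \ref{l:rho}, we may assume that $\vr_{k,N}$, $Z_N$, $\vt_N$, $\vu_N$ and $\D(\vu_N)$ converge a.e. The limit $Z$ is the reduced composition of $(\vr_1,\dots,\vr_n)$. The bounds of Section \ref{s:est} and the Korn inequality give the stated strong convergences. The bars in \eqref{avg} can be removed, which yields the continuity equation, the momentum equation and \eqref{mech}. The total energy balance holds because $\vr_NE_N$ converges a.e. and is bounded in $L^r(\Omega_T)$.

The fields $\sqrt{\kappa_N}\Grad\log\vt_N$ and $B_N^{1/2}\vc{G}_N$ are bounded in $L^2(\Omega_T)$. They are linear in the weakly convergent gradients $\Grad\log\vt_N$ and $\Grad\sqrt{Z_{k,N}}$, with coefficients converging a.e. By the Egorov theorem, their weak limits are $\sqrt\kappa\Grad\log\vt$ and $B^{1/2}\vc{G}$. The fluxes $\vc{F}_{k,N}$ and $\vc{J}_N$ are linear in these two fields, with coefficients that converge strongly in $L^2$ by Lemma \ref{l:coef}. Hence they converge weakly in $L^1$ to $\vc{F}_k$ and $\vc{J}$. By the same lemma, $\vr_Ns_N$ and the chemical sources converge strongly in $L^2$. We can therefore pass to the limit in the species equations and on the left-hand side of the entropy inequality.

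It remains to see that $\liminf\iint\sigma_N\phi\ge\iint\sigma\phi$ for test functions $\phi\ge0$. For the viscous and chemical parts this is the Fatou lemma. For the other two it is the weak lower semicontinuity of the $L^2$ norm. The regularity required in Definition \ref{def} is inherited from the uniform bounds. $\Box$

\section{Failure of stability without the singular pressure}\label{s:ex}
We prove Theorem \ref{counter}. The mechanism is that thin, almost empty layers persist in time and block diffusion, although they are invisible in \eqref{data}.

We look for solutions depending on $t$ and $x=x_1\in[0,1]$, with $\vu=(u,0,0)$, $Y=Y_1$, and $u=\vt_x=Y_x=0$ at $x=0,1$. Odd reflection of $u$ and even reflection of the other unknowns give periodic solutions. The triple $(\vr,u,\vt)$ solves the one-dimensional Navier--Stokes--Fourier system with unit viscosity, $\kappa=1+\vt^2$, pressure $\vr\vt+\Pi(\vr)\ge0$ and internal energy $\vt+P(\vr)/\vr$. The mass fraction solves the linear equation
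\begin{equation}\label{Yeq}
\vr(Y_t+uY_x)=\big(\vr(1+\vt)Y_x\big)_x.
\end{equation}

Fix a smooth nonconstant function $Y^0:[0,1]\to[\frac14,\frac34]$. For large $N$ consider the layers $\{|x-j/N|<N^{-2}\}$, $j=1,\dots,N-1$. Let $\vr_N^0$ be smooth, with values in $[N^{-3},1]$, equal to $N^{-3}$ on the layers and to $1$ outside the layers of double width. Let $Y_N^0$ be smooth, with values in $[\frac14,\frac34]$, locally constant outside the layers, and such that $|\partial_xY_N^0|\le cN$ and $Y_N^0\to Y^0$ uniformly. Take $u_N^0=0$ and $\vt_N^0=1$. Then \eqref{data} holds with limit data $(\vr,u,\vt,Y)=(1,0,1,Y^0)$, and
\begin{equation}\label{small}
\int_0^1\vr_N^0|\partial_xY_N^0|^2\le c/N.
\end{equation}
By Wen and Zhu \cite[Theorem 3.1]{WZ}, the one-dimensional system with these data has a solution on $[0,T]$ with $\vr\in C([0,T];H^2)$, $u,\vt\in C([0,T];H^3)$, time derivatives in $C([0,T];H^1)$, and $\vr,\vt$ bounded away from zero for each $N$. Equation \eqref{Yeq} is then uniformly parabolic with Lipschitz coefficients. It has a strong solution with values in $[\frac14,\frac34]$. We drop the index $N$ on the solutions.

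By the balances of mass, energy and entropy, the quantity
\[
\int_0^1\Big(\tfrac12\vr u^2+\vr(\vt-1-\log\vt)+(\vr\log\vr-\vr+1)+P(\vr|1)\Big)(\tau)+\int_0^\tau\!\!\int_0^1\vt_x^2
\]
does not exceed its initial value, which tends to zero. Hence $(\vr,u,\vt)\to(1,0,1)$ in measure, $\vr u\to0$ in $L^\infty L^1$, and $\int_0^T\|\vt\|_{L^\infty}\le c$.

Let $\Phi$ be the primitive in $x$ of $\vr u$ with zero mean, so that $|\Phi|\le c$. Integrating the momentum equation in $x$ gives the classical identity
\[
(\pt+u\partial_x)(\Phi+\log\vr)=\int_0^1(\vr u^2+\pi)-\pi\le c.
\]
Therefore $\vr\le c\vr_N^0$ along particle paths. Let $\phi$ solve $\phi_t+u\phi_x=0$ with $\phi(0)=Y_N^0$. The ratio $\phi_x/\vr$ is constant along particle paths, so $|\phi_x|\le c|\partial_xY_N^0|$ along them. By \eqref{small}, $\int_0^1\vr\phi_x^2\le c/N$ at all times. From \eqref{Yeq},
\[
\frac{d}{dt}\int_0^1\vr(Y-\phi)^2=-2\int_0^1\vr(1+\vt)Y_x(Y_x-\phi_x)\le\frac12\int_0^1\vr(1+\vt)\phi_x^2\le\frac cN\big(1+\|\vt\|_{L^\infty}\big).
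\]
Moreover $\frac d{dt}\int_0^1\vr(\phi-Y^0)^2\le c\int_0^1\vr|u|$, which tends to zero uniformly in time. It follows that $Y\to Y^0(x)$ in measure.

The limit is thus the stationary state $(\vr,u,\vt,Y)=(1,0,1,Y^0)$. For this state the species equation reads $\partial_x^2Y^0=0$ on the torus. This is false, because $Y^0$ is not constant. $\Box$

\begin{thebibliography}{99}\small
\bibitem{BB} D. Bresch, C. Burtea, Global existence of weak solutions for the anisotropic compressible Stokes system, arXiv:1907.09171.
\bibitem{BD} D. Bresch, B. Desjardins, On the existence of global weak solutions to the Navier--Stokes equations for viscous compressible and heat conducting fluids, J. Math. Pures Appl. 87 (2007).
\bibitem{BVY} D. Bresch, A. Vasseur, C. Yu, Global existence of entropy-weak solutions to the compressible Navier--Stokes equations with non-linear density dependent viscosities, arXiv:1905.02701.
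\bibitem{BJPZ} M. Bul\'\i\v{c}ek, A. J\"ungel, M. Pokorn\'y, N. Zamponi, Weak sequential stability for a transient compressible fluid model for heat-conducting and chemically reacting mixtures, arXiv:2612.32362.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{DDGG} W. Dreyer, P.-\'E. Druet, P. Gajewski, C. Guhlke, Analysis of improved Nernst--Planck--Poisson models of compressible isothermal electrolytes, Z. Angew. Math. Phys. 71 (2020).
\bibitem{Dr} P.-\'E. Druet, A theory of generalised solutions for ideal gas mixtures with Maxwell--Stefan diffusion, Discrete Contin. Dyn. Syst. Ser. S 14 (2021); WIAS Preprint 2700.
\bibitem{DR} J. Duchon, R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, Nonlinearity 13 (2000).
\bibitem{FN} E. Feireisl, A. Novotn\'y, Singular Limits in Thermodynamics of Viscous Fluids, Birkh\"auser, 2009.
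\bibitem{FPT} E. Feireisl, H. Petzeltov\'a, K. Trivisa, Multicomponent reactive flows: global-in-time existence for large data, Commun. Pure Appl. Anal. 7 (2008).
\bibitem{G} V. Giovangigli, Multicomponent Flow Modeling, Birkh\"auser, 1999.
\bibitem{LX} J. Li, Z. Xin, Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities, arXiv:1504.06826.
\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.
\bibitem{MPZ} P. B. Mucha, M. Pokorn\'y, E. Zatorska, Heat-conducting, compressible mixtures with multicomponent diffusion: construction of a weak solution, SIAM J. Math. Anal. 47 (2015); arXiv:1401.5112.
\bibitem{Pe} P. Pedregal, Parametrized Measures and Variational Principles, Birkh\"auser, 1997.
\bibitem{VY} A. Vasseur, C. Yu, Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations, Invent. Math. 206 (2016).
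\bibitem{WZ} H. Wen, C. Zhu, Global classical large solutions to Navier--Stokes equations for viscous compressible and heat conducting fluids with vacuum, arXiv:1103.1421.
\bibitem{Z} E. Zatorska, Mixtures: sequential stability of variational entropy solutions, arXiv:1312.4391.
\end{thebibliography}

\end{document}
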